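\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\two}{\mathbf 2}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\LLP}{\mathrm{LLP}}
\newcommand{\RLP}{\mathrm{RLP}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
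\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title[Bousfield (co)localisation without cofibrant generation]{Bousfield localisation and colocalisation without cofibrant generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence theorem for Bousfield localisations and colocalisations which needs neither cofibrant generation nor local presentability. In particular, the Hurewicz model structure on topological spaces can be localised at any set of maps, which answers a question of May and Ponto. We also obtain a Bousfield--Friedlander theorem with no properness axiom, and a localisation theorem for algebraic model structures. The local factorisation of a map is constructed as a \emph{cofree coalgebra}.
\end{abstract}
\maketitle

\section{Introduction}

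To \emph{localise} a model category $\E$ is to enlarge its class of weak equivalences while keeping its cofibrations. The difficulty lies in factorising a map as a new acyclic cofibration followed by a new fibration. The two standard existence theorems, due to Smith~\cite{Beke} for combinatorial model categories and to Hirschhorn~\cite{Hir} for cellular ones, do this by finding a set of generating acyclic cofibrations. Neither says anything about a model structure which is not cofibrantly generated.

The best known such structure is Str{\o}m's~\cite{Strom}, also called the \emph{Hurewicz} model structure, whose weak equivalences are the homotopy equivalences of topological spaces. May and Ponto~\cite[Remark~19.5.7]{MP} ask whether it, and its \emph{mixed} variant~\cite{Cole}, can be localised at a set of maps. Carmona~\cite{Carmona} constructed these localisations as right semi-model categories, in which only maps with fibrant codomain need have the new factorisation. In a similar spirit, Balchin and Garner~\cite{BalGar} sought a theory of localisation which avoids Smith's theorem, dualises, and applies to Riehl's algebraic model structures~\cite{Riehl}, with a view to examples that are not cofibrantly generated. They carried this out for one-dimensional combinatorial model categories.

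This paper gives such a theory for what we call \emph{bounded} model categories. These are the model structures on locally bounded categories~\cite{FK} whose factorisations are \emph{bounded} functors. A set-valued functor is bounded in our sense if it is a subquotient of a small coproduct of representables, and the general case reduces to this one. Every combinatorial or accessible model category is bounded. So is every cofibrantly generated model structure on a locally bounded category, cellular or not, and so are the Hurewicz and mixed model structures. Our first main result is:

\begin{Thm*}[Theorems~\ref{thm:set} and~\ref{thm:coset}]
A left proper bounded model category has a localisation at every set of maps. A right proper bounded model category has a colocalisation at every set of objects. The resulting model categories are bounded.
\end{Thm*}

It rests on a result in which no properness is assumed, either of the given model structure or of the new one.

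\begin{Thm*}[Theorem~\ref{thm:main}]
Let $L$ be a bounded homotopy idempotent functor on a bounded model category $\E$. Then the maps which $L$ sends to weak equivalences are the weak equivalences of a bounded localisation of $\E$. Every bounded localisation arises in this way.
\end{Thm*}

If the given model structure is algebraic, with bounded factorisations, then these (co)localisations are algebraic too (Theorem~\ref{thm:algebraic}). For topological spaces we obtain a positive answer to the question of May and Ponto, together with a limit on how far that answer extends.

\begin{Thm*}[Theorems~\ref{thm:hurewicz} and~\ref{thm:negative}]
The Hurewicz and mixed model structures on topological spaces, on $k$-spaces, and on weak Hausdorff $k$-spaces have localisations at every set of maps. However, a localisation of the Hurewicz model structure which inverts all weak homotopy equivalences inverts every map between non-empty spaces.
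\end{Thm*}

Let us sketch the construction. Given $f\colon X\to Y$, Bousfield and Friedlander~\cite{BF} replace $Lf$ by a fibration and pull it back to $Y$. This gives a factorisation $X\to Ef\to Y$ whose second part is a local fibration. They then need an extra axiom to ensure that the first part is a local equivalence, and that axiom often fails. One can try to repair this by iterating transfinitely, as in the towers of~\cite{DD,CHK}, but must then prove convergence. We observe instead that $f\mapsto(X\to Ef)$ is a copointed endofunctor of the arrow category whose coalgebras are local equivalences, and we take the \emph{cofree} coalgebra $X\to Z$ on $f$. Its universal property forces $Z\to Y$ to be a local fibration.

The real work is to show that this cofree coalgebra exists. The usual proofs write each coalgebra as a colimit, or a union, of small subcoalgebras. This is not available for spaces: a space need not be the colimit of its small subspaces, and attaching cells need not preserve subspace inclusions. So we never form subcoalgebras. We unfold each element of a coalgebra into a tree, and identify elements having the same tree. Boundedness is what makes the result a coalgebra of controlled size. The same condition gives free algebras, which is why the theory dualises.

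On locally presentable categories, parts of this are known. Stanculescu~\cite[Remark~2.6]{Stan} deduced from Smith's theorem that the extra axiom of~\cite{BF} is unnecessary for an accessible functor on a combinatorial model category. Henry~\cite{Henry} constructed localisations and colocalisations of accessible model categories, in general as semi-model categories. We claim no novelty for mere existence in the accessible case. Cofree coalgebras are also what underlies the injective lifting of accessible factorisation systems~\cite{BouGar,GKR}. Our contribution is to dispense with accessibility, both of the category and of the functors. We do not formally recover Hirschhorn's theorem, since a cellular model category need not be locally bounded.

The paper is arranged as follows. Section~\ref{sec:background} collects background. Section~\ref{sec:bounded} introduces bounded functors and proves the existence of free algebras and cofree coalgebras, and Section~\ref{sec:models} derives small and cosmall object arguments from this. In Section~\ref{sec:reflections} we localise at a homotopy idempotent functor. Section~\ref{sec:proper} explains the role of left properness, and Section~\ref{sec:set} localises at a set of maps. Section~\ref{sec:coloc} treats colocalisation and Section~\ref{sec:algebraic} algebraic model structures. Section~\ref{sec:examples} contains the applications to spaces.

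\section{Background}
\label{sec:background}

We assume global choice. Model categories are locally small and bicomplete, and have functorial factorisations. We write $(\C,\W,\F)$ for a model structure, $R$ for its fibrant replacement, $\Map$ for its derived mapping spaces and $[\thg,\thg]$ for the hom-sets of $\Ho\,\E$. The arrow category of $\E$ is $\E^\two$. We write $\LLP(\K)$ and $\RLP(\K)$ for the classes defined by left and right lifting against $\K$. The following standard facts can be found in~\cite{Hir}.

\begin{enumerate}[(M1)]
\item The weak equivalences are the maps inverted in $\Ho\,\E$, and so satisfy two-out-of-six.
\item The pullback along a fibration of a weak equivalence between fibrant objects is a weak equivalence.
\item Let $A^\bullet\to B^\bullet$ be a Reedy cofibration of cosimplicial resolutions and $p\colon U\to V$ a fibration. Then
\[
\E(B^\bullet,U)\longrightarrow \E(A^\bullet,U)\times_{\E(A^\bullet,V)}\E(B^\bullet,V)
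\]
is a Kan fibration. It is acyclic just when $p$ lifts against the relative latching maps of $A^\bullet\to B^\bullet$. For fibrant $Z$, the simplicial set $\E(A^\bullet,Z)$ computes $\Map(A^0,Z)$.
\item Let $\E_\ell$ be a localisation of $\E$. A map between $\E_\ell$-fibrant objects is a weak equivalence, or a fibration, in $\E_\ell$ just when it is one in $\E$. A fibrant object weakly equivalent to an $\E_\ell$-fibrant one is $\E_\ell$-fibrant. A map $f$ is an $\E_\ell$-weak equivalence just when $[f,Z]$ is bijective for all $\E_\ell$-fibrant $Z$, or equally just when $\Map(f,Z)$ is a weak equivalence for all such $Z$. In particular, $\E_\ell$ is determined by its fibrant objects.
\end{enumerate}

Our underlying categories are those of Freyd and Kelly~\cite{FK}. Suppose that $\E$ has an orthogonal factorisation system whose left maps, called \emph{quotients}, are epic, and whose right maps, called \emph{embeddings}, are monic. Regular epimorphisms are then quotients, and if $gf$ is a quotient then so is $g$. \emph{Subobjects} will always be embedded ones. A family $(A_i\to Z)$ \emph{covers} $Z$ if $\coprod_i A_i\to Z$ is a quotient. By orthogonality, a map out of $Z$ factors through a given subobject as soon as its restrictions to a covering family do.

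\begin{Defn}
A locally small bicomplete category $\E$ is \emph{locally bounded} if it is equipped with such a factorisation system, a set of objects $\G$ and a regular cardinal $\kappa$ satisfying the following conditions. Here an \emph{element} of $Z$ is a map $G\to Z$ with $G\in\G$.
\begin{enumerate}[(i)]
\item Each object has only a set of quotients.
\item Each object is covered by its elements.
\item Each element of a $\kappa$-directed union of subobjects factors through one of them.
\end{enumerate}
\end{Defn}

A locally presentable category is locally bounded, with the monomorphisms as embeddings~\cite[Chapter~1]{AR}. So are the categories of topological spaces, of $k$-spaces and of weak Hausdorff $k$-spaces, with the surjections as quotients and $\G=\{1\}$. If $\E$ is locally bounded then so is $\E^\two$, with the pointwise factorisation system and generators $1_G$ and $0\to G$.

\section{Bounded functors}
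\label{sec:bounded}

All categories in this section are locally bounded.

\begin{Defn}
\label{def:bounded}
A functor $H\colon\E\to\Set$ is \emph{bounded} if it is a quotient of a subfunctor of a small coproduct $\coprod_{t\in\Theta}\E(K_t,\thg)$. A functor $F\colon\E\to\D$ is \emph{bounded} if $\D(A,F\thg)$ is bounded for every $A\in\D$.
\end{Defn}

If $x\in HZ$ is the image of $k\colon K_t\to Z$, we say that $x$ has \emph{type} $t$ and \emph{support} $k$. Thus $H$ is bounded just when one can specify a set of types $t$, objects $K_t$ and a relation of this form such that:
\begin{enumerate}[(B1)]
\item every $x\in HZ$ has at least one type and support;
\item if $x$ has type $t$ and support $k$, and $u\colon Z\to Z'$, then $Hu(x)$ has type $t$ and support $uk$;
\item two members of $HZ$ with the same type and support are equal.
\end{enumerate}
We do not ask that $x$ should come from $HK_t$. This freedom is what gives closure under limits as well as colimits.

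\begin{Prop}
\label{prop:closure}
\begin{enumerate}[(i)]
\item Bounded functors into $\Set$ are closed under small products, small coproducts, subfunctors and quotients.
\item Right adjoints and constant functors are bounded, as are composites and small limits of bounded functors. A functor into $\D^\two$ is bounded just when its domain and codomain parts are.
\item Let $F\colon\E\to\D$, and suppose given a small family of bounded subfunctors $P_i\subseteq\D(A_i,F\thg)$ such that, for each $Z$, the members of the sets $P_iZ$ cover $FZ$. Then $F$ is bounded.
\item Small colimits of bounded functors are bounded. So is the copower $H(\thg)\cdot A$ for a bounded $H\colon\E\to\Set$, and so is any accessible functor between locally presentable categories.
\end{enumerate}
\end{Prop}
\begin{proof}
In (i), only products need comment. If each $x_i$ has type $t_i$ and support $k_i$, give $(x_i)$ the type $(t_i)$ and the support $(k_i)\colon\coprod_i K_{t_i}\to Z$.

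For (ii), consider $HF$, with $F\colon\E\to\D$ and $H\colon\D\to\Set$ bounded. Say that $x\in HFZ$ has type $(t,s)$ and support $l$ if it has type $t$ and some support $k\in\D(K_t,FZ)$ which in turn has type $s$ and support $l$. Then (B1)--(B3) hold, so composites are bounded. If $F$ is a right adjoint, then $\D(A,F\thg)$ is representable. If $F$ is constant, it is a coproduct of copies of $\E(0,\thg)$. Limits follow from (i). The last claim holds because the domain and codomain functors are right adjoints, and each hom-set of $\D^\two$ is a subset of a product of two hom-sets of $\D$.

For (iii), each $\D(A,F\thg)$ is a subfunctor of a product of functors $\D(G,F\thg)$ with $G\in\G$, so it suffices to treat these. Enlarge the family by forming $\kappa$-small coproducts of the $A_i$, with the corresponding products of the $P_i$. The images of the members of the $P_iZ$ now form a $\kappa$-directed family with union $FZ$, so every element of $FZ$ factors through one of them. For each quotient $e\colon A_i\to N$, let $P_{i,e}\subseteq P_i$ consist of the maps of the form $ne$. As $e$ is epic, there is a natural map
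\[
P_{i,e}\times\D(G,N)\to\D(G,F\thg),\qquad (ne,g)\mapsto ng.
\]
These maps form a small, jointly surjective family, and (i) applies.

For (iv), we apply (iii). For a colimit of functors $F_j$, use the images of the maps $\D(G,F_j\thg)\to\D(G,F\thg)$. For a copower, use the image of $H\to\D(A,H(\thg)\cdot A)$. If $\E$ is locally $\mu$-presentable and $F$ preserves $\mu$-filtered colimits, use the images of $\E(K,\thg)\to\D(FK,F\thg)$ for $\mu$-presentable $K$.
\end{proof}

Let $F$ be an endofunctor of $\E$. A \emph{variety} is a full subcategory of the category of algebras $FZ\to Z$ which is closed under limits and embedded subalgebras. A \emph{covariety} is a full subcategory of the category of coalgebras $Z\to FZ$ which is closed under colimits and quotient coalgebras. The algebras for a pointed endofunctor or a monad form a variety, and dually.

The next result is the basis of everything that follows. Part (i) is close to Kelly's results in~\cite{Kelly}, and the appeal to an adjoint functor theorem in part (ii) goes back to Barr~\cite{Barr}. Note that $F$ is not assumed to preserve any embeddings, unions or colimits.

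\begin{Thm}
\label{thm:free}
Let $F$ be a bounded endofunctor of a locally bounded category $\E$.
\begin{enumerate}[(i)]
\item For any variety $\V$ of $F$-algebras, the forgetful functor $\V\to\E$ has a left adjoint, and the induced monad is bounded.
\item For any covariety $\V$ of $F$-coalgebras, the forgetful functor $\V\to\E$ has a right adjoint, and the induced comonad is bounded.
\end{enumerate}
\end{Thm}
\begin{proof}
Choose types and supports for each $\E(G,F\thg)$ with $G\in\G$. Let $\Theta$ be the disjoint union of the sets of types, and write $G_t$ for the generator to which $t\in\Theta$ belongs.

We begin with (ii). A \emph{shape} $\sigma$ is a rooted tree in which each node $w$ has a label $t_w\in\Theta$, and has one child $wh$ for each element $h$ of $K_{t_w}$, where $G_{t_{wh}}$ is the domain of $h$. The nodes are thus finite sequences of elements of the $K_t$, so the shapes form a set. Put $K_\sigma=\coprod_w G_{t_w}$.

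Let $(Z,c)$ be a coalgebra and $z$ an element of $Z$. An \emph{unfolding} of $z$ of shape $\sigma$ consists of maps $z_w\colon G_{t_w}\to Z$ and $k_w\colon K_{t_w}\to Z$ such that:
\begin{itemize}
\item $z_\varnothing=z$ at the root $\varnothing$, and $z_{wh}=k_wh$;
\item each $cz_w$ has type $t_w$ and support $k_w$.
\end{itemize}
By (B1) every element has an unfolding, and by (B2) homomorphisms preserve unfoldings. Given also $y\colon Z\to Y$, the \emph{trace} of an unfolding is the map $(yz_w)_w\colon K_\sigma\to Y$. Write $z\sim z'$ if $z$ and $z'$ have unfoldings with the same shape and trace. Restricting these to subtrees shows that then $z_w\sim z'_w$ for every $w$.

Fix $Y$, and let $\V/Y$ be the category of triples $(Z,c,y)$ with $(Z,c)\in\V$. Given such a triple, let $q\colon Z\to\bar Z$ be the joint coequaliser of all pairs $z\sim z'$. For such a pair, and each element $h$ of $K_{t_\varnothing}$, we have
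\[
qk_\varnothing h=qz_h=qz'_h=qk'_\varnothing h,
\]
and so $qk_\varnothing=qk'_\varnothing$. By (B2), the elements $Fq\cdot cz$ and $Fq\cdot cz'$ of $F\bar Z$ have the same type and support, so by (B3) they are equal. Clearly also $yz=yz'$. Hence both $Fq\cdot c$ and $y$ factor through $q$, and $q$ becomes a map of $\V/Y$.

Now $\bar Z$ is covered by the elements $qz$, and $qz$ is determined by the shape and trace of any unfolding of $z$. So $\bar Z$ is a quotient of a coproduct of generators indexed by a subset of the fixed set $\coprod_\sigma\E(K_\sigma,Y)$. Up to isomorphism, there is therefore only a set of objects of $\V/Y$ of this form, and they form a weakly terminal set. As $\V/Y$ is locally small and cocomplete, it has a terminal object $(CY,c,\varepsilon_Y)$. This is the cofree coalgebra on $Y$.

To see that $C$ is bounded, say that an element $z$ of $CY$ has type $\sigma$ and support $k\colon K_\sigma\to Y$ if it has an unfolding of shape $\sigma$ and trace $k$. Then (B1) is clear, and (B2) holds because each $Cu$ is a homomorphism with $\varepsilon\cdot Cu=u\varepsilon$. The map $q$ out of the terminal object is split monic, so $z\sim z'$ implies $z=z'$ in $CY$, which is (B3). Thus each $\E(G,C\thg)$ is bounded, and so is $C$ by Proposition~\ref{prop:closure}(iii).

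We turn to (i). Choose a regular $\mu\geqslant\kappa$ which exceeds the number of elements of each $K_t$. Given $(Z,a)\in\V$ and $f\colon X\to Z$, define increasing subobjects $Z_\alpha$ of $Z$, for $\alpha\leqslant\mu$, as follows. Let $Z_\alpha$ be the union of the image of $f$ and the images of all $ax$, where $x$ is an element of $FZ$ having a support which factors through some $Z_\beta$ with $\beta<\alpha$. Then $Z_\mu$ is the union of the earlier $Z_\beta$. By the choice of $\mu$, any $K_t\to Z_\mu$ factors through one of these.

Write $m\colon Z_\mu\to Z$ for the embedding. If $x$ is an element of $FZ_\mu$ with support $k$, then $Fm\cdot x$ has support $mk$, which factors through some $Z_\beta$ with $\beta<\mu$. So $a\cdot Fm\cdot x$ factors through $m$. Hence $a\cdot Fm$ does too, and $Z_\mu$ is a subalgebra through which $f$ factors. By (B3), each $Z_\alpha$ is a quotient of the coproduct of $X$ with a family of generators indexed by a subset of $\coprod_{\beta<\alpha}\coprod_t\E(K_t,Z_\beta)$. By induction, $Z_\alpha$ is isomorphic to a member of a set depending only on $X$ and $\alpha$. This verifies the solution set condition, so the complete category $\V$ has free algebras $MX$.

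Finally, apply this construction to the unit $X\to MX$, obtaining subobjects $M_\alpha X$. By freeness $M_\mu X=MX$. By (B2) and induction, each $M_\alpha$ is a subfunctor of $M$. It is covered by the elements coming from $X$, and by the elements $ax$. For fixed $\beta<\alpha$ and $t$, the latter form a subfunctor of $\E(G_t,M_\alpha\thg)$ which, by (B2) and (B3), is a quotient of a subfunctor of $\E(K_t,M_\beta\thg)$. So by induction and Proposition~\ref{prop:closure}(iii), each $M_\alpha$ is bounded.
\end{proof}

\section{Bounded model structures}
\label{sec:models}

\begin{Defn}
A functorial factorisation on $\E$ is \emph{bounded} if its middle-object functor $\E^\two\to\E$ is bounded. A model category is \emph{bounded} if it is locally bounded and both of its factorisations can be chosen to be bounded.
\end{Defn}

We construct factorisations from functorial lifting problems, as in~\cite{Chorny,BR}.

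\begin{Defn}
A \emph{right test} is a bounded endofunctor $j$ of $\E^\two$ with a natural transformation $j\Rightarrow1$. A map $f$ \emph{passes} it if the square $jf\to f$ has a diagonal filler. Dually, a \emph{left test} is a bounded $r$ with a transformation $1\Rightarrow r$, and $f$ passes it if the square $f\to rf$ has a filler.
\end{Defn}

Part (i) of the next result is a version of the algebraic small object argument of~\cite{Garner,BR}. It is the dual part (ii) which produces localisations.

\begin{Prop}
\label{prop:soa}
Let $\E$ be locally bounded.
\begin{enumerate}[(i)]
\item Given a small family of right tests $j_i$, let $\RR$ be the class of maps with the right lifting property against every $j_i(g)$. There is a bounded functorial factorisation whose left factors lie in $\LLP(\RR)$ and whose right factors pass every test.
\item Given a small family of left tests $r_i$, let $\LL$ be the class of maps with the left lifting property against every $r_i(g)$. There is a bounded functorial factorisation whose left factors pass every test and whose right factors lie in $\RLP(\LL)$.
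\end{enumerate}
\end{Prop}
\begin{proof}
We prove (ii). The proof of (i) is dual, using the other half of Theorem~\ref{thm:free}.

Let $r=\prod_i r_i$. Given $f\colon X\to Y$, pulling $rf$ back to $Y$ gives a bounded functorial factorisation
\[
X\xrightarrow{\ \lambda f\ }Ef\xrightarrow{\ \rho f\ }Y
\qquad\text{with }\rho f\in\RLP(\LL).
\]
The endofunctor $\lambda$ of $\E^\two$ is copointed by the squares $(1,\rho f)\colon\lambda f\to f$. A coalgebra structure on $f$ is a map $s\colon Y\to Ef$ with $sf=\lambda f$ and $\rho f\cdot s=1$, or equally, a choice of filler for each test. By Theorem~\ref{thm:free}, there are cofree coalgebras $(u,v)\colon Cf\to f$, and $C$ is bounded.

Each identity $1_A$ has a unique coalgebra structure, and every square from it to a coalgebra is a homomorphism. So $\E^\two(1_A,Cf)\to\E^\two(1_A,f)$ is bijective for all $A$, which says that $u$ is invertible. We may take $u=1$, and so have a bounded functorial factorisation
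\[
X\xrightarrow{\ Cf\ }Z\xrightarrow{\ v\ }Y
\]
in which $Cf$, being a coalgebra with structure map $s$ say, passes every test.

It remains to show that $v\in\RLP(\LL)$. As $\LL$ is stable under pushout, it suffices to take $\ell\colon Z\to Z'$ in $\LL$ and $v'\colon Z'\to Y$ with $v'\ell=v$, and to find a retraction of $\ell$ over $Y$. Put $g=\ell\cdot Cf$. The square
\[
\xymatrix@C+2em{
Z\ar[r]^-{E(1,\ell)\cdot s}\ar[d]_{\ell} & Eg\ar[d]^{\rho g}\\
Z'\ar@{=}[r]\ar@{.>}[ur] & Z'}
\]
has a filler, since $\rho g\in\RLP(\LL)$. This filler is a coalgebra structure on $g$ for which $(1,\ell)\colon Cf\to g$ is a homomorphism. By cofreeness, there is a homomorphism $(1,w)\colon g\to Cf$ with $vw=v'$. Then $(1,w\ell)$ is an endomorphism of $Cf$ over $f$, so $w\ell=1$.
\end{proof}

Two kinds of right test will recur. For a map $i$, the test $\E^\two(i,f)\cdot i\to f$ is passed just when $f$ lifts against $i$. In a bounded model category, the square from the acyclic cofibration factor of $f$ to $f$ is a test, passed just when $f$ is a fibration. We call this the \emph{fibration test}.

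\begin{Prop}
\label{prop:examples}
The following model categories are bounded:
\begin{enumerate}[(i)]
\item any accessible model category~\cite{Ros}, and so any combinatorial one;
\item any model structure on a locally bounded category whose fibrations and acyclic fibrations are each defined by lifting against a set of maps.
\end{enumerate}
\end{Prop}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:closure}(iv), and part (ii) from Proposition~\ref{prop:soa}(i) applied to the tests associated to the generating maps.
\end{proof}

\section{Localisation at a homotopy idempotent functor}
\label{sec:reflections}

\begin{Defn}
A \emph{homotopy idempotent functor} on a model category $\E$ is an endofunctor $L$ which preserves weak equivalences, together with $\eta\colon1\Rightarrow L$ such that each $\eta_{LX}$ and $L\eta_X$ is a weak equivalence. A map $f$ is an \emph{$L$-equivalence} if $Lf$ is a weak equivalence. An object $Z$ is \emph{$L$-local} if it is fibrant and $\eta_Z$ is a weak equivalence.
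\end{Defn}

The $L$-local objects are closed under retracts, and under weak equivalence among fibrant objects. Replacing $L$ by $RL$ changes neither the $L$-equivalences nor the $L$-local objects, and preserves boundedness if $\E$ is bounded. So we assume from now on that each $LX$ is fibrant, and hence $L$-local. The terminal object is then $L$-local, being a retract of $L1$.

For $f\colon X\to Y$, we factorise $Lf$ functorially as an acyclic cofibration $j_f\colon LX\to Nf$ followed by a fibration $p_f$. This gives a natural square
\begin{equation}
\label{eq:test}
\vcenter{\xymatrix@C+1.5em{
X\ar[r]^-{j_f\eta_X}\ar[d]_f & Nf\ar[d]^{p_f}\\
Y\ar[r]^-{\eta_Y} & LY}}
\end{equation}
in which $p_f$ is a fibration between $L$-local objects. The following is essentially~\cite[Lemma~2.4]{Stan}. It does not use boundedness.

\begin{Lemma}
\label{lem:lifting}
\begin{enumerate}[(i)]
\item If~\eqref{eq:test} has a filler, then $f$ is an $L$-equivalence.
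\item A cofibration which is an $L$-equivalence lifts against every fibration between $L$-local objects.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), both horizontal maps are $L$-equivalences, so two-out-of-six applies.

For (ii), let $i\colon A\to B$ be the cofibration, $p\colon U\to V$ the fibration and $(u,v)\colon i\to p$ a square. As $Li$ is a weak equivalence, $p_i$ is an acyclic fibration. So the square~\eqref{eq:test} for $i$ has a filler $s\colon B\to Ni$. Put $P=V\times_{LV}Np$. The maps $v$ and $N(u,v)\cdot s$ give a map $B\to P$, and the maps $p$ and $j_p\eta_U$ give a map $U\to P$. Both are maps in the model category $A/\E/V$ of objects under $A$ and over $V$.

By (M2), $P\to Np$ is a weak equivalence, and so is $j_p\eta_U$. Hence $U\to P$ is a weak equivalence between fibrant objects of $A/\E/V$. Since $B$ is cofibrant there, $B\to P$ lifts up to homotopy to a map $B\to U$ of $A/\E/V$. This is the required filler.
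\end{proof}

\begin{Thm}
\label{thm:main}
Let $L$ be a bounded homotopy idempotent functor on a bounded model category $\E$. There is a bounded localisation $\E_\ell$ of $\E$ whose weak equivalences are the $L$-equivalences and whose fibrant objects are the $L$-local objects. Every bounded localisation of $\E$ arises in this way.
\end{Thm}
\begin{proof}
Let $\W_\ell$ be the class of $L$-equivalences and put $\F_\ell=\RLP(\C\cap\W_\ell)$. The class $\W_\ell$ contains $\W$, is closed under retracts and satisfies two-out-of-three. Every acyclic fibration lies in $\F_\ell\cap\W_\ell$. Conversely, factorise $p\in\F_\ell\cap\W_\ell$ as a cofibration followed by an acyclic fibration. The cofibration lies in $\W_\ell$, so $p$ is a retract of the acyclic fibration. Thus $(\C,\W_\ell,\F_\ell)$ will be a bounded model structure once we have a bounded $(\C\cap\W_\ell,\F_\ell)$-factorisation.

The squares~\eqref{eq:test} form a left test. Applying Proposition~\ref{prop:soa}(ii) to it, we factorise each map as $X\to Z\to Y$. The first factor passes the test, so lies in $\W_\ell$ by Lemma~\ref{lem:lifting}(i). By Lemma~\ref{lem:lifting}(ii), the class $\LL$ of Proposition~\ref{prop:soa}(ii) contains $\C\cap\W_\ell$, so the second factor lies in $\F_\ell$. Now factorise $X\to Z$ as a cofibration $X\to Z'$ followed by an acyclic fibration. Then $X\to Z'\to Y$ is the required factorisation, and it is bounded by Proposition~\ref{prop:closure}(ii).

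Each $L$-local object is $\E_\ell$-fibrant by Lemma~\ref{lem:lifting}(ii). Conversely, let $Z$ be $\E_\ell$-fibrant, and factorise $\eta_Z$ as a cofibration $Z\to Z'$ followed by an acyclic fibration. Then $Z'$ is $L$-local and $Z\to Z'$ lies in $\C\cap\W_\ell$. So $Z$ is a retract of $Z'$, and is $L$-local.

Finally, by (M4), the fibrant replacement $R_\ell$ of any localisation $\E_\ell$ is a homotopy idempotent functor on $\E$, and the $R_\ell$-equivalences are the $\E_\ell$-weak equivalences. If $\E_\ell$ is bounded, then so is $R_\ell$.
\end{proof}

\begin{Rk}
The existence of $\E_\ell$ used only the boundedness of $L$ and of the (acyclic cofibration, fibration) factorisation. The other factorisation is needed only to make $\E_\ell$ bounded. The same applies to Theorem~\ref{thm:set} below.
\end{Rk}

\section{Left properness}
\label{sec:proper}

In practice one starts from a class of objects which should become the fibrant ones, and it is not obvious that the associated replacement functor preserves weak equivalences. Left properness supplies this. The terminology and results of this section extend those of~\cite[\S\S4--5]{BalGar} from the one-dimensional case.

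\begin{Defn}
Let $\N$ be a class of fibrant objects in a bounded model category, closed under weak equivalence among fibrant objects. An \emph{$\N$-replacement} of $X$ is a cofibration $X\to Z$ with $Z\in\N$ which lifts against every fibration between objects of $\N$. We call $\N$ a \emph{locality} if there is a bounded functor $L$ with natural $\N$-replacements $\eta_X\colon X\to LX$. The locality is \emph{homotopical} if $L$ preserves weak equivalences.
\end{Defn}

\begin{Lemma}
\label{lem:unique}
Any map under $X$ between two $\N$-replacements of $X$ is a weak equivalence.
\end{Lemma}
\begin{proof}
Factorise such a map $a\colon Z\to Z'$ as an acyclic cofibration $Z\to Z''$ followed by a fibration $p$. Then $X\to Z''$ is also an $\N$-replacement. Lifting $X\to Z'$ against $p$ gives a section $s$ of $p$ under $X$. So every map of the kind considered has a right inverse in $\Ho\,\E$. This applies to $s$, which also has the left inverse $p$. Hence $s$, $p$ and $a$ are invertible in $\Ho\,\E$.
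\end{proof}

\begin{Prop}
\label{prop:locality}
Let $\N$ be a locality for the bounded model category $\E$.
\begin{enumerate}[(i)]
\item $\N$ is the class of fibrant objects of a localisation if and only if it is homotopical. This localisation is then bounded.
\item If $\E$ is left proper, then $\N$ is homotopical.
\end{enumerate}
\end{Prop}
\begin{proof}
For (i), suppose that $\N$ is homotopical. If $Z\in\N$, then $1_Z$ and $\eta_Z$ are both $\N$-replacements, so $\eta_Z$ is a weak equivalence by Lemma~\ref{lem:unique}. So too is $L\eta_X$, as a map under $X$ from $\eta_X$ to $\eta_{LX}\eta_X$. Thus $L$ is homotopy idempotent with $\N$ as its class of local objects, and Theorem~\ref{thm:main} applies. Conversely, suppose that $\N$ is the class of fibrant objects of $\E_\ell$. By Lemma~\ref{lem:lifting}(i) applied to $R_\ell$, each $\eta_X$ is an $\E_\ell$-weak equivalence. So $L$ preserves weak equivalences by (M4).

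For (ii), let $w\colon X\to Y$ be a weak equivalence and put $P=Y+_XLX$. By left properness $LX\to P$ is a weak equivalence, so $RP\in\N$. The composite $Y\to P\to RP$ of a pushout of $\eta_X$ with an acyclic cofibration is therefore an $\N$-replacement. As $LY$ is fibrant, the map $(\eta_Y,Lw)\colon P\to LY$ extends to $RP$, and by Lemma~\ref{lem:unique} the extension is a weak equivalence. So $Lw$ is the composite of the weak equivalences $LX\to RP\to LY$.
\end{proof}

The fibrant objects of a bounded localisation form a locality, via $R_\ell$. So the bounded localisations of $\E$ are in order-reversing bijection with its homotopical localities, and if $\E$ is left proper, with all of its localities.

\section{Localisation at a set of maps}
\label{sec:set}

\begin{Defn}
\label{def:local}
Let $S$ be a set of maps. An object $Z$ is \emph{$S$-local} if $\Map(s,Z)$ is a weak equivalence for all $s\in S$. A map $f$ is an \emph{$S$-local equivalence} if $\Map(f,Z)$ is a weak equivalence for all $S$-local $Z$.
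\end{Defn}

\begin{Thm}
\label{thm:set}
Let $S$ be a set of maps in a bounded model category $\E$. The $S$-local fibrant objects form a locality. If this is homotopical, and in particular if $\E$ is left proper, then there is a bounded localisation of $\E$ in which:
\begin{itemize}
\item the fibrant objects are the $S$-local fibrant objects of $\E$;
\item the weak equivalences are the $S$-local equivalences.
\end{itemize}
If it is not homotopical, then no localisation has these fibrant objects.
\end{Thm}
\begin{proof}
For each $s\in S$, choose a Reedy cofibration of cosimplicial resolutions which resolves $s$. Let $J$ be the set of all their relative latching maps, which are cofibrations. By (M3), a fibrant object is $S$-local just when it is injective with respect to $J$. By (M3) and two-out-of-three, every fibration between $S$-local fibrant objects lies in $\RLP(J)$.

Apply Proposition~\ref{prop:soa}(i) to the fibration test and the tests associated to $J$, and factorise $X\to1$ as $X\to LX\to1$. Then $L$ is bounded, and $LX$ is fibrant and $S$-local. The map $X\to LX$ lifts against every fibration in $\RLP(J)$. These include the acyclic fibrations and the fibrations between $S$-local fibrant objects, so $X\to LX$ is a replacement of the required kind. The rest follows from Proposition~\ref{prop:locality} and (M4).
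\end{proof}

For the Hurewicz model structure there is a second natural notion of locality, in which maps of function spaces are required to be genuine homotopy equivalences. This is covered by the following enriched version.

\begin{Thm}
\label{thm:enriched}
Let $\V$ be a bounded symmetric monoidal model category. Let $\E$ be a bounded $\V$-model category in which each $\thg\otimes A\colon\V\to\E$ is bounded. Then Theorem~\ref{thm:set} remains true when $\Map$ is replaced in Definition~\ref{def:local} by the derived $\V$-valued hom $\E_h$.
\end{Thm}
\begin{proof}
We may assume that each $s\in S$ is a cofibration between cofibrant objects. The pushout tensor $\thg\mathbin{\hat\otimes}s\colon\V^\two\to\E^\two$ and its right adjoint $\langle s,\thg\rangle$ are bounded by Proposition~\ref{prop:closure}. For a map $g$ of $\V$, let $cg\to g$ be the square from the cofibration factor of $g$. It has a filler just when $g$ is an acyclic fibration. Transposing the square $c\langle s,f\rangle\to\langle s,f\rangle$ gives a right test
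\[
c\langle s,f\rangle\mathbin{\hat\otimes}s\longrightarrow f,
\]
which $f$ passes just when $\langle s,f\rangle$ is an acyclic fibration. The values of this test are cofibrations, and they lift against any $p$ for which $\langle s,p\rangle$ is an acyclic fibration. This includes every fibration between $S$-local fibrant objects. So we may use these tests in place of $J$ in the preceding proof.

It remains to identify the weak equivalences. The $S$-local fibrant objects are closed under cotensor with cofibrant $V\in\V$, and $[X,Z^V]\cong[V,\E_h(X,Z)]$. So if $[f,Z]$ is bijective for all $S$-local $Z$, then $\E_h(f,Z)$ is invertible for all such $Z$. The converse follows on mapping out of the unit of $\V$.
\end{proof}

\section{Colocalisation}
\label{sec:coloc}

A \emph{colocalisation} enlarges the weak equivalences while keeping the fibrations. Although the opposite of a locally bounded category is rarely locally bounded, the proof of Theorem~\ref{thm:main} used boundedness only through Proposition~\ref{prop:soa}(ii) and closure under composition. So it dualises, using Proposition~\ref{prop:soa}(i).

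\begin{Thm}
\label{thm:comain}
Let $Q$ be a bounded endofunctor of a bounded model category $\E$ which preserves weak equivalences. Let $\varepsilon\colon Q\Rightarrow1$ be such that each $\varepsilon_{QX}$ and $Q\varepsilon_X$ is a weak equivalence. Then there is a bounded colocalisation of $\E$ whose weak equivalences are the maps which $Q$ sends to weak equivalences. Every bounded colocalisation arises in this way.
\end{Thm}

For a set of objects $\K$, call $f$ a \emph{$\K$-colocal equivalence} if $\Map(K,f)$ is a weak equivalence for all $K\in\K$. The analogue of Theorem~\ref{thm:set} is not a formal dual, since it again uses right tests. For cofibrantly generated acyclic cofibrations, compare~\cite[Chapter~5]{Hir} and~\cite{CI}.

\begin{Thm}
\label{thm:coset}
Let $\K$ be a set of objects in a right proper bounded model category $\E$. There is a bounded colocalisation of $\E$ whose weak equivalences are the $\K$-colocal equivalences.
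\end{Thm}
\begin{proof}
Let $I$ be the set of latching maps of chosen cosimplicial resolutions of the objects of $\K$. By (M3), a fibration between fibrant objects lies in $\RLP(I)$ just when it is a $\K$-colocal equivalence. Call a cofibrant--fibrant object $A$ \emph{cellular} if $0\to A$ lifts against all such fibrations.

A $\K$-colocal equivalence between cellular objects is a weak equivalence. Indeed, factorise it as an acyclic cofibration followed by a fibration $p$. The middle object is cellular, and $p$ has a section, which is again a $\K$-colocal equivalence between cellular objects. We conclude as in Lemma~\ref{lem:unique}. By representing maps of $\Ho\,\E$, the same follows for objects weakly equivalent to cellular ones.

Apply Proposition~\ref{prop:soa}(i) to the fibration test and the tests associated to $I$, and factorise $0\to RX$ as $0\to\Gamma X\to RX$. Then $\Gamma X$ is cellular, and $\Gamma X\to RX$ is a fibration and a $\K$-colocal equivalence. Put $QX=X\times_{RX}\Gamma X$, with projection $\varepsilon_X$ to $X$. The functor $Q$ is bounded. By right properness $QX\to\Gamma X$ is a weak equivalence, so $\varepsilon_X$ is a $\K$-colocal equivalence. By the previous paragraph, $Qf$ is a weak equivalence just when $f$ is a $\K$-colocal equivalence, and each $\varepsilon_{QX}$ is a weak equivalence. So Theorem~\ref{thm:comain} applies.
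\end{proof}

\section{Algebraic model structures}
\label{sec:algebraic}

An \emph{algebraic weak factorisation system} (awfs) is a functorial factorisation whose two parts are compatibly extended to a comonad and a monad on $\E^\two$. The left class of its underlying weak factorisation system consists of the retracts of coalgebras. An \emph{algebraic model structure}~\cite{Riehl} is a morphism of awfs $\xi\colon(\mathsf C_t,\mathsf F)\to(\mathsf C,\mathsf F_t)$ lying over the two weak factorisation systems of a model structure. We call it \emph{bounded} if $\E$ is locally bounded and both factorisations are bounded.

We use two facts from~\cite[\S\S2--3]{BouGar}, and their duals. Write $\mathbb Sq(\E)$ for the double category of commutative squares.
\begin{enumerate}[({A}1)]
\item The coalgebras of an awfs are the vertical arrows of a double category over $\mathbb Sq(\E)$, and morphisms of awfs correspond to double functors over $\mathbb Sq(\E)$. Coalgebras lift canonically and naturally against algebras, and the lift for a composite of coalgebras is obtained by lifting twice.
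\item Let $\mathbb A\to\mathbb Sq(\E)$ be the identity on objects and horizontal arrows, and faithful on squares. Suppose that the category $\mathcal A_1$ of vertical arrows and squares is strictly comonadic over $\E^\two$, and that for each vertical arrow $f\colon A\to B$, the square $(1_A,f)\colon1_A\to f$ belongs to $\mathbb A$. Then $\mathbb A$ is the double category of coalgebras of an awfs.
\end{enumerate}

The following proof follows the plan proposed in~\cite{BalGar}: we pass to a category of algebraically local objects and lift back.

\begin{Thm}
\label{thm:algebraic}
Let $\xi$ be a bounded algebraic model structure on $\E$, and let $\E_\ell$ be a bounded localisation of the underlying model category. Then $\xi$ factorises as
\[
(\mathsf C_t,\mathsf F)\longrightarrow(\mathsf C^\ell_t,\mathsf F^\ell)\xrightarrow{\ \xi_\ell\ }(\mathsf C,\mathsf F_t),
\]
where $\xi_\ell$ is a bounded algebraic model structure whose underlying model category is $\E_\ell$. The dual statement holds for bounded colocalisations.
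\end{Thm}
\begin{proof}
Let $(L,\eta)$ be the fibrant replacement of $\E_\ell$, so that $Z$ is $L$-local just when $\eta_Z$ has a retraction. Let $\D$ be the category of $\mathsf F$-algebras $p\colon U\to V$ equipped with retractions of $\eta_U$ and $\eta_V$, and of squares preserving all this structure. It is a variety of algebras for the bounded endofunctor
\[
p\longmapsto\mathsf Fp+1_{LU}+(0\to LV)
\]
of $\E^\two$. By Theorem~\ref{thm:free}(i), it has free objects $f\to Df$, and these squares form a left test.

A \emph{lifting operation} on a map $f$ is a choice of filler for each square from $f$ to an object of $\D$, natural in maps of $\D$. By freeness, this amounts to a single filler for $f\to Df$. So maps with lifting operations, and squares commuting with these, are the coalgebras for the bounded copointed endofunctor $\lambda$ which the proof of Proposition~\ref{prop:soa} associates to this test. Lifting operations compose by lifting twice. So these maps are the vertical arrows of a double category over $\mathbb Sq(\E)$, in which each $(1_A,f)$ is a square. Let $\mathbb A$ be its pullback over $\mathbb Sq(\E)$ with the double category of $\mathsf C$-coalgebras.

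The category $\mathcal A_1$ is a covariety of coalgebras for $\mathsf C\times\lambda$. By Theorem~\ref{thm:free}(ii), its forgetful functor has a right adjoint, with bounded comonad. This forgetful functor strictly creates absolute equalisers, so is strictly comonadic by Beck's theorem. By (A2), $\mathbb A$ comes from a bounded awfs $(\mathsf C^\ell_t,\mathsf F^\ell)$, and the projection to $\mathsf C$-coalgebras gives $\xi_\ell$. A $\mathsf C_t$-coalgebra is a $\mathsf C$-coalgebra via $\xi$, and has a lifting operation given by its canonical lifts against $\mathsf F$-algebras. By (A1), this gives the required factorisation of $\xi$.

It remains to identify the left class. Form the squares~\eqref{eq:test} using $(\mathsf C_t,\mathsf F)$, so that each $p_f$ underlies an object of $\D$. By Lemma~\ref{lem:lifting}(i), every vertical arrow of $\mathbb A$ is then an acyclic cofibration of $\E_\ell$. Conversely, an acyclic cofibration $f$ of $\E_\ell$ is a retract of $g=\mathsf Cf$, which is a $\mathsf C$-coalgebra and an $L$-equivalence. As $Dg$ is a fibration between $L$-local objects, Lemma~\ref{lem:lifting}(ii) gives a lifting operation on $g$. So $f$ is a retract of a vertical arrow of $\mathbb A$.

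The dual proof exchanges the two halves of Theorem~\ref{thm:free}.
\end{proof}

\section{Examples}
\label{sec:examples}

In this section, \emph{spaces} means any one of the categories of topological spaces, of $k$-spaces, or of weak Hausdorff $k$-spaces. Each has a Hurewicz model structure, consisting of the closed Hurewicz cofibrations, the homotopy equivalences and the Hurewicz fibrations; see~\cite{Strom} and~\cite[Theorem~4.4.4]{MS}. Each also has a mixed model structure, with the same fibrations but with the weak homotopy equivalences~\cite{Cole}. Both structures are proper, and in the two categories of $k$-spaces both are cartesian monoidal.

\begin{Thm}
\label{thm:hurewicz}
The Hurewicz and mixed model structures on spaces are bounded. So each has a localisation at every set of maps and a colocalisation at every set of objects. In the two categories of $k$-spaces, the localisations enriched over the given model structure also exist.
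\end{Thm}
\begin{proof}
The functor $(\thg)^I$ is bounded as a right adjoint, and each $\thg\times A$ is bounded as a product of bounded functors. For $f\colon X\to Y$, let $Pf=X\times_YY^I$. The canonical square from $i_0\colon Pf\to Pf\times I$ to $f$ is then a right test. A filler is a path-lifting function, so $f$ passes the test just when it is a Hurewicz fibration. As $i_0$ lifts against all Hurewicz fibrations, Proposition~\ref{prop:soa}(i) gives a bounded (acyclic cofibration, fibration) factorisation, which serves for both model structures.

For the other Hurewicz factorisation, first factorise $f$ through its mapping cylinder $Mf$, which is a bounded functor of $f$. Then apply the preceding factorisation to the homotopy equivalence $Mf\to Y$. For the other mixed factorisation, note that the mixed acyclic fibrations are the Hurewicz fibrations which lift against the maps $S^{n-1}\to D^n$, and apply Proposition~\ref{prop:soa}(i) again. The remaining claims follow from Theorems~\ref{thm:set}, \ref{thm:enriched} and~\ref{thm:coset}.
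\end{proof}

\begin{Ex}
\label{ex:homology}
Let $E_*$ be a homology theory, extended to all spaces by CW approximation. By~\cite{Bou}, there is a set $S$ of maps of CW complexes whose local equivalences in the Quillen model structure are the $E_*$-isomorphisms. Localising the mixed model structure at $S$ inverts exactly the $E_*$-isomorphisms. Localising the Hurewicz model structure at $S$ gives a model structure whose fibrant objects are the spaces with $E_*$-local CW approximations. Between spaces of CW type, its weak equivalences are the $E_*$-isomorphisms.

The classical theorems do not reach this model structure. On topological spaces it is not cofibrantly generated, since the Hurewicz cofibrations are not~\cite[Remark~4.7]{Raptis}. Nor need it be right proper, as any localisation produced by~\cite{BF} would be. For rational homology, the universal cover of $K(\mathbb Q,1)$ is a local fibration. The pullback along it of the local equivalence $S^1\to K(\mathbb Q,1)$ maps a disjoint union of infinitely many lines to a contractible space.
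\end{Ex}

One might expect to be able to go further, and invert \emph{all} $E_*$-isomorphisms while keeping the Hurewicz cofibrations. This is impossible.

\begin{Thm}
\label{thm:negative}
Let $\E_\ell$ be a localisation of the Hurewicz model structure on spaces in which every weak homotopy equivalence is a weak equivalence. Then every map between non-empty spaces is a weak equivalence in $\E_\ell$.
\end{Thm}
\begin{proof}
Let $Z$ be $\E_\ell$-fibrant, and let $\lambda$ be an infinite cardinal no smaller than the number of open sets of $Z$. Let $X=\{0,1\}^\lambda$ with the product topology, and let $X^\delta$ be its set of points with the discrete topology. As $X$ is totally disconnected, $X^\delta\to X$ is a weak homotopy equivalence. So by (M4), every function from $X$ to the set $\pi_0Z$ of path components is induced by a continuous map $g\colon X\to Z$.

Points of $Z$ with the same open neighbourhoods are joined by a path. So the function induced by $g$ is determined by the action of $g^{-1}$ on open sets. Since $X$ has a base of size $\lambda$, it has at most $2^\lambda$ open sets. There are therefore at most $(2^\lambda)^\lambda=2^\lambda$ functions $X\to\pi_0Z$. As $X$ has $2^\lambda$ points, $\pi_0Z$ has at most one element.

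By (M4), $Z^I\to Z\times Z$ is an $\E_\ell$-fibration, so the loop spaces of $Z$ are $\E_\ell$-fibrant too. Hence if $Z$ is non-empty, then $Z\to1$ is a weak homotopy equivalence, and so by (M4) a homotopy equivalence. Thus every $\E_\ell$-fibrant space is empty or contractible, and the claim follows from (M4).
\end{proof}

In particular, no model structure on spaces has the closed Hurewicz cofibrations as cofibrations and the weak homotopy equivalences as weak equivalences. The same holds for the $E_*$-isomorphisms of any non-zero homology theory as in Example~\ref{ex:homology}.

\begin{Ex}
Even for combinatorial model categories, Theorem~\ref{thm:main} is not confined to accessible functors. Take any class of groups closed under products and subgroups. For a simplicial set $X$, let $LX$ be the nerve of the largest quotient of the fundamental groupoid of $X$ whose vertex groups lie in this class. Then $L$ is homotopy idempotent. It is a quotient of an accessible functor, and so is bounded. Thus it defines a localisation of the Kan--Quillen model structure. If there are no measurable cardinals, then by~\cite{CSS} some functors of this form are not localisations at any set of maps.
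\end{Ex}

We end with two questions. Theorem~\ref{thm:negative} shows that a bounded model category need not have a localisation with a prescribed class of weak equivalences, but the obstruction there is the absence of local replacements. We do not know whether the boundedness of $L$ can be omitted from the existence statement of Theorem~\ref{thm:main}. It would also be interesting to know whether the Hurewicz model structure can be localised at the maps inverted by a \emph{represented} cohomology theory. The evident test for this involves double dualisation, and the methods of Section~\ref{sec:bounded} do not apply to it.

\end{document}
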